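# A short proof that homogeneous cubic bent functions exist outside the completed Maiorana–McFarland class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polujan and Pott proved, with computer assistance, that cubic bent functions outside the completed Maiorana–McFarland class exist in every even dimension n ≥ 10, and that for n ≥ 50 they can be chosen homogeneous and without affine derivatives. We give a short, self-contained proof of their full theorem that uses no computer. We then lower 50 to the optimal value 10, which answers a question of theirs.

## 1. Introduction

Throughout, n is even and V is an n-dimensional vector space over $\mathbb F_2$. A function $f:V\to\mathbb F_2$ is *bent* if $\sum_z(-1)^{f(z)+\lambda(z)}=\pm2^{n/2}$ for every linear form $\lambda$. Put $D_af(z)=f(z+a)+f(z)$. A cubic function *has no affine derivatives* if $D_af$ has degree 2 for every $a\ne0$. It is *homogeneous* in a given basis if every monomial of its algebraic normal form has degree 3.

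Two functions are *equivalent* if they differ by an invertible affine change of variables and the addition of an affine function. The *completed Maiorana–McFarland class* $\mathcal M^\#$ consists of the functions equivalent to some $x\cdot\pi(y)+\phi(y)$, where $\pi$ permutes $\mathbb F_2^{n/2}$. All these properties except homogeneity are invariant under equivalence.

**Theorem A (Polujan–Pott [7]).** *On $\mathbb F_2^n$, n even, there exist*

1. *cubic bent functions outside $\mathcal M^\#$, for all $n\ge10$;*
2. *cubic bent functions without affine derivatives outside $\mathcal M^\#$, for all $n\ge26$;*
3. *homogeneous cubic bent functions outside $\mathcal M^\#$, for all $n\ge26$;*
4. *homogeneous cubic bent functions without affine derivatives outside $\mathcal M^\#$, for all $n\ge50$.*

**Previous work.** The proof in [7] takes direct sums of four particular functions in 6, 8, 10 and 12 variables. It relies on a computer determination of their "relaxed $\mathcal M$-subspaces", and on a further verification for n = 12, 14.

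Li, Kan, Peng, Tan and Liu [4] gave the first theoretical proof for n = 10, with a function that has no affine derivatives. Zhang, Pasalic, Bapić and Wang [11] weakened the direct-sum criterion of [7]. They also improved its existence results, including the homogeneous ones, by applying the indirect sum to suitably chosen initial functions. A concatenation method for homogeneous cubic bent functions appears in [6]. Tang [10] constructed rotation-symmetric cubic bent functions outside $\mathcal M^\#$ for $n=30\cdot7^j$ and $n=70t$. See [5] for a recent survey.

**What is new.** Sections 2 and 3 prove all of Theorem A from one explicit formula. The proof needs no initial examples, no classification and no machine computation. Exclusion from $\mathcal M^\#$ reduces to the bound on isotropic subspaces of a symplectic space, and homogeneity reduces to four one-line identities.

Section 4, which is not needed for Theorem A, treats the remaining dimensions and gives the following result.

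**Theorem B.** *For every even $n\ge10$ there is a homogeneous cubic bent function on $\mathbb F_2^n$ that has no affine derivatives and lies outside $\mathcal M^\#$.*

This statement was posed as an open problem in [7, Section 5], and to my knowledge it has not been proved before. The range is optimal, since every cubic bent function in at most 8 variables lies in $\mathcal M^\#$ [1, 3, 8].

**Borrowed ideas.** Formula (1) below is an instance of Carlet's indirect sum [2]. We use the easy half of Dillon's criterion [3]. Projecting a subspace onto the summands comes from [7]; here we apply it to odd-dimensional summands of the cubic part, rather than to bent summands of the function. Obtaining homogeneity by a change of basis goes back to Seberry, Xia and Pieprzyk [9]. Everything we need from these sources is proved below.

## 2. Cubic bent functions outside $\mathcal M^\#$

Recall that a quadratic function Q is bent exactly when its alternating bilinear form $D_aD_bQ$ is nondegenerate.

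If $\deg f\le3$, then $T_f(a,b,c)=D_aD_bD_cf$ is a constant. It is trilinear in $a,b,c$ and depends only on the cubic part of f. We use two facts.

- If $D_af$ is affine, then $T_f(a,V,V)=0$.
- If $f\in\mathcal M^\#$, then $T_f(U,U,V)=0$ for some subspace U of dimension n/2. Indeed, $x\cdot\pi(y)+\phi(y)$ is affine in x, so its second derivatives in the x-directions vanish. The existence of such a subspace is preserved by equivalence.

A **block** is a function
$$G(s,w)=P(w)+sQ(w),\qquad (s,w)\in\mathbb F_2\times W,$$
where $\dim W=2k>0$ and P, Q, P+Q are quadratic bent functions on W. Blocks exist for every $k\ge2$. With $K=\mathbb F_{2^k}$ and $\operatorname{Tr}:K\to\mathbb F_2$ the trace, take
$$G(s,x,y)=\operatorname{Tr}\big((\alpha+s)xy\big),\qquad x,y\in K,$$
for any $\alpha\in K\setminus\mathbb F_2$.

**Proposition 1.** *Let $r\ge2$ be even and let $G_1,\dots,G_r$ be blocks in disjoint sets of variables. Then*
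$$h=s_1s_2+s_3s_4+\dots+s_{r-1}s_r+\sum_{i=1}^rG_i(s_i,w_i)\tag{1}$$
*is a cubic bent function that has no affine derivatives and lies outside $\mathcal M^\#$.*

*Proof.* Let $w_i$ range over a space of dimension $2k_i$, so that $n=r+2\sum k_i$.

*Bentness.* Both $G_i(0,\cdot)$ and $G_i(1,\cdot)$ are bent. So for every linear form $\lambda_i$,
$$\sum_{w_i}(-1)^{G_i(s_i,w_i)+\lambda_i(w_i)}=2^{k_i}(-1)^{\varepsilon_i(s_i)}$$
for some $\varepsilon_i:\mathbb F_2\to\mathbb F_2$. Every function of one bit is affine. Hence each Walsh sum of h is $\pm2^{\sum k_i}$ times a Walsh sum of the bent function $s_1s_2+\dots+s_{r-1}s_r$, and so equals $\pm2^{n/2}$.

*One block.* Let $G=P+sQ$ and write $\langle w,w'\rangle=D_wD_{w'}Q$. For $a=(s,w)$, $b=(s',w')$ and $c=(s'',w'')$,
$$T_G(a,b,c)=\langle sw'+s'w,\;w''\rangle+s''\langle w,w'\rangle .$$
Since the bilinear form is nondegenerate,
$$T_G(a,b,\cdot)=0\iff sw'=s'w\ \text{ and }\ \langle w,w'\rangle=0.\tag{2}$$
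This has two consequences.

(i) If $T_G(a,b,\cdot)=0$ for all b, then a = 0. Indeed, $b=(1,0)$ gives $w=0$, and $b=(0,w')$ with $w'\neq0$ gives $s=0$.

(ii) If $T_G(a,b,\cdot)=0$ for all a, b in a subspace U, then $\dim U\le k$. Indeed, if U contains some $a=(1,w)$, then (2) gives $b=s'a$ for every $b\in U$, so $\dim U=1$. Otherwise U is a totally isotropic subspace of W.

*All blocks.* The form $T_h$ is the direct sum of the forms $T_{G_i}$. By (i), h is cubic and has no affine derivatives. If $T_h(U,U,V)=0$, take the third argument in the variables of the i-th block. This shows that the projection of U to those variables satisfies the hypothesis of (ii). Hence
$$\dim U\le\sum k_i=(n-r)/2<n/2,$$
and $h\notin\mathcal M^\#$. ∎

Taking $r=2$, $k_1=2$ and $k_2=(n-6)/2$ proves **parts 1 and 2 of Theorem A**, both for all even $n\ge10$.

## 3. Homogeneity

**Lemma 2.** *Let f be cubic on V. Suppose that a set S affinely spans V and that $f(p+q)=0$ for all $p,q\in S$. Then f is homogeneous in some basis.*

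*Proof.* Choose affinely independent $p_0,\dots,p_n\in S$ and use the basis $e_i=p_0+p_i$, $1\le i\le n$. Then f vanishes at 0, at each $e_i$, and at each $e_i+e_j=p_i+p_j$. So its constant, linear and quadratic coefficients all vanish. ∎

Let $K=\mathbb F_{2^k}$ with $k\ge2$, and fix distinct $\alpha,\beta\in K\setminus\mathbb F_2$. They are linearly independent over $\mathbb F_2$, so there is $\kappa\in K^*$ with
$$\operatorname{Tr}(\alpha\kappa)=0,\qquad \operatorname{Tr}(\beta\kappa)=1.$$
On $V=\mathbb F_2^2\times K^4$, of dimension 4k+2, define
$$f(s,t,x,y,x',y')=s+st+\operatorname{Tr}\big((\alpha+s)xy+(\beta+t)x'y'\big).\tag{3}$$
Apart from the linear term s, this is (1) with r = 2.

**Proposition 3.** *For $k\ge3$, the function (3) is homogeneous in some basis.*

*Proof.* For $a,b,c,d\in K$ put
$$\begin{aligned}
A(a,d)&=(0,\,0,\ a,\ \beta d,\ \alpha a,\ d),\\
B(b)&=(1,\,0,\ b,\ 0,\ (\alpha+1)b,\ 0),\\
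C(c)&=(0,\,1,\ 0,\ (\beta+1)c,\ 0,\ c).
\end{aligned}$$
Let S consist of all B(b), all C(c), and those A(a,d) with $ad=\kappa$. We check the hypotheses of Lemma 2.

*Vanishing.* A sum of two points B has $s=y=y'=0$, and a sum of two points C has $s=x=x'=0$. So f vanishes at both kinds of sum. A sum of two points A is again of the form A(a,d). For all $a,b,c,d\in K$ we have
$$\begin{aligned}
f(A(a,d))&=\operatorname{Tr}(\alpha a\beta d+\beta\alpha ad)=0,\\
f(B(b)+C(c))&=\operatorname{Tr}\big((\alpha+1)b(\beta+1)c+(\beta+1)(\alpha+1)bc\big)=0,\\
f(A(a,d)+B(b))&=1+\operatorname{Tr}\big((\alpha+1)(a+b)\beta d+\beta(\alpha a+\alpha b+b)d\big)=1+\operatorname{Tr}(\beta ad),\\
f(A(a,d)+C(c))&=\operatorname{Tr}\big(\alpha a(\beta d+\beta c+c)+(\beta+1)\alpha a(d+c)\big)=\operatorname{Tr}(\alpha ad).
\end{aligned}\tag{4}$$
The last two values are 0 when $ad=\kappa$.

*Spanning.* First, the hyperbola $ad=\kappa$ affinely spans $K^2$ over $\mathbb F_2$. Indeed, suppose that $\operatorname{Tr}(pa+q\kappa/a)$ equals a constant $\varepsilon$ for all $a\in K^*$. Then
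$$\varepsilon+\sum_{i=0}^{k-1}p^{2^i}X^{2^i}+\sum_{i=0}^{k-1}(q\kappa)^{2^i}X^{2^k-1-2^i}$$
has $2^k-1$ roots and degree at most $2^k-2$, so it is the zero polynomial. The exponents are distinct, because those in the first sum have binary weight 1 and those in the second have weight $k-1\ge2$. Hence $p=q=0$.

The affine hull of S therefore contains every A(a,d). In particular it contains 0, so it is a linear subspace. It also contains B(0), C(0) and the vectors
$$A(b,0)+B(b)+B(0)=(0,0,0,0,b,0),\qquad A(0,c)+C(c)+C(0)=(0,0,0,c,0,0).$$
Together with the A(a,d), these span V. ∎

**Proof of parts 3 and 4 of Theorem A.** For $n=14,18,22,26,\dots$, Propositions 1 and 3 give a homogeneous cubic bent function $f_n$ without affine derivatives outside $\mathcal M^\#$.

For $n=28,32,36,\dots$, take $f_{14}(z)+f_{n-14}(z')$ in disjoint variables. It is homogeneous, and it is equivalent to a function (1) with r = 4, so Proposition 1 applies.

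Thus parts 3 and 4 both hold for all even $n\ge26$. The proof of Theorem A is complete. ∎

## 4. The optimal range

For Theorem B it suffices to treat $n=4k+4$ with $k\ge2$, and $n=10$. In both cases we apply Lemma 2 to a function that, apart from the linear term s, has the form (1) with r = 2.

### 4.1. The case n = 4k+4, k ≥ 2

Keep the notation of Section 3. The identities (4) hold for every $k\geq2$. The elements $\beta$ and $\beta/(\alpha+1)$ are distinct and nonzero, so there is a linear form $\mu:K\to\mathbb F_2$ with
$$\mu(\beta)=0,\qquad\mu\big(\beta/(\alpha+1)\big)=1.$$
Adjoin two binary variables u, v, with unit vectors $e_u,e_v$, and put
$$F=f+R,\qquad R=v\operatorname{Tr}(\beta x)+(1+s)uv+su\,\mu(y).$$
This replaces the first block of (3) by $P+sQ$, where
$$\begin{aligned}
P&=\operatorname{Tr}\big(x(\alpha y+\beta v)\big)+uv,\\
Q&=\operatorname{Tr}(xy)+u\big(v+\mu(y)\big),\\
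P+Q&=\operatorname{Tr}\big(x((\alpha+1)y+\beta v)\big)+u\,\mu(y).
\end{aligned}$$
Each of these is the inner product of (x,u) with an injective linear function of (y,v), and so is bent. Injectivity is clear for the first two. For the third, a vector in the kernel has $y=v\beta/(\alpha+1)$, whence $0=\mu(y)=v$. So $P+sQ$ is a block, and Proposition 1 applies to F.

Let S consist of all B(b), all C(c), the point $E=A(0,1)+B(0)+e_v$, and the points $A(a,d)+ue_u$ that satisfy
$$\operatorname{Tr}(\alpha ad)=0,\qquad 1+\operatorname{Tr}(\beta ad)+u\,\mu(\beta d)=0.\tag{5}$$

*Vanishing.* Consider first a sum not involving E. There R = 0, except at $A(a,d)+ue_u+B(b)$, where $R=u\mu(\beta d)$. So F vanishes at all these sums, by (5) and the calculation in Section 3. For the sums of E with another point we have, writing the value of f first and that of R second,
$$\begin{aligned}
F(E+A(a,d)+ue_u)&=\big[1+\operatorname{Tr}(\beta a(d+1))\big]+\big[\operatorname{Tr}(\beta a)+u\mu(\beta d+\beta)\big]=0,\\
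F(E+B(b))&=\operatorname{Tr}(\beta b)+\operatorname{Tr}(\beta b)=0,\\
F(E+C(c))&=0+0=0.
\end{aligned}$$
The first line uses (5) and $\mu(\beta)=0$.

*Spanning.* We claim that the solutions (a,d,u) of (5) affinely span $K^2\times\mathbb F_2$. They include $(\kappa/d,d,0)$ for every $d\ne0$, and $(\kappa,1,1)$. For $k\ge3$ this suffices, since the hyperbola affinely spans $K^2$.

For k = 2, both elements $d\in K\setminus\mathbb F_2$ have $\mu(\beta d)=1$, so $(0,d,1)$ is also a solution. The differences $(0,0,1)$ and $(\kappa/d,0,1)$, for these two d, span $K\times\{0\}\times\mathbb F_2$. The middle coordinate takes all three nonzero values, and these affinely span $\mathbb F_4$. This proves the claim.

The affine hull of S therefore contains $e_u$ and every A(a,d). As in Section 3, it is a linear subspace containing V. Finally, E supplies $e_v$. By Lemma 2, F is homogeneous in some basis.

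### 4.2. The case n = 10

Let $K=\mathbb F_4=\{0,1,\omega,\omega^2\}$. Using the block $\operatorname{Tr}((\omega+s)xy+\omega sy)$ twice, put
$$F=s+st+\operatorname{Tr}\big((\omega+s)xy+\omega sy\big)+\operatorname{Tr}\big((\omega+t)x'y'+\omega ty'\big).$$
Proposition 1 applies to F. Introduce binary coordinates $a_i,b_i$ by
$$\begin{aligned}
x&=a_1+\omega^2a_3+a_4,& x'&=\omega a_1+a_2+\omega^2a_3+a_4,\\
y&=\omega^2b_1+b_2+\omega^2b_3+\omega b_4,\qquad& y'&=\omega^2b_2+\omega^2b_3+\omega b_4.
\end{aligned}$$
This substitution is invertible: $x+x'$ and $y+y'$ determine the coordinates with indices 1 and 2, and then x and y determine the rest. Since $\operatorname{Tr}((\omega+s)\xi)$ equals $1,\ 1+s,\ s$ for $\xi=1,\ \omega,\ \omega^2$ respectively, we get
$$F=s+st+sb_2+(s+t)b_4+
\begin{pmatrix}a_1&a_2&a_3&a_4\end{pmatrix}
\begin{pmatrix}
s&0&1+s&1+s+t\\
0&t&t&1+t\\
1+s&1+s+t&s+t&0\\
s&1+t&s+t&s+t
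\end{pmatrix}
\begin{pmatrix}b_1\\b_2\\b_3\\b_4\end{pmatrix}.$$

Let $S=S_0\cup S_1\cup S_2$, where coordinates not mentioned are zero:

- $S_0$ consists of the five points with $(a_1,a_2,b_1,b_2)\in\{0001,\,1001,\,0011,\,1010,\,1110\}$. They satisfy $a_1b_1+b_2=1$ and $a_2b_2=0$.
- $S_1$ consists of the three points with $s=1$ and $a_3b_3=0$.
- $S_2$ consists of the three points with $t=1$ and $(a_4+1)b_4=0$.

On each $S_i+S_i$ we have $s=t=0$ and the relevant diagonal submatrix vanishes, so F = 0. On $S_0+S_1$, $S_0+S_2$ and $S_1+S_2$, the formula for F reduces respectively to
$$1+b_2+a_1b_1+a_3b_3,\qquad a_2b_2+(a_4+1)b_4,\qquad 0,$$
and each of these vanishes there.

Differences within the sets $S_i$ span all eight directions $a_j,b_j$. The three values of (s,t) affinely span $\mathbb F_2^2$. So S affinely spans the whole space, and Lemma 2 applies.

Together with Section 4.1 and Propositions 1 and 3, this proves Theorem B. ∎
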